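# Uniqueness of weak solutions for two-dimensional nonlocal Cahn–Hilliard–Navier–Stokes flows with unmatched viscosities and densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that finite-energy weak solutions of the two-dimensional nonlocal Cahn–Hilliard–Navier–Stokes system with logarithmic potential are unique. The viscosity and density ratios are arbitrary, the mobility may be nondegenerate or degenerate, and the initial concentration may contain pure phases. The main tool is a Harnack inequality for the distance from the pure phases. It holds at the scale $\sqrt t$, uniformly in the initial concentration.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be a smooth bounded domain. We study
$$
\begin{aligned}
&\partial_t(\rho u)+\operatorname{div}(u\otimes q)-\operatorname{div}(2\nu(\varphi)Du)+\nabla\Pi=\mu\nabla\varphi+h,\qquad \operatorname{div}u=0,\\
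&\partial_t\varphi+u\cdot\nabla\varphi=\operatorname{div}j,\qquad j=m(\varphi)\nabla\mu,\qquad \mu=a\varphi-J*\varphi+F'(\varphi),\\
&\rho=\bar\rho+\hat\rho\varphi,\qquad q=\rho u-\hat\rho j,
\end{aligned}\tag{1.1}
$$
with $u=0$ and $j\cdot n=0$ on $\partial\Omega$. This is the nonlocal Abels–Garcke–Grün model. For $\hat\rho=0$ it is the nonlocal Model H. The physical potential is
$$F(s)=\tfrac{\vartheta}{2}\big((1+s)\log(1+s)+(1-s)\log(1-s)\big)-\tfrac{\vartheta_c}{2}s^2.\tag{1.2}$$

### Previous results

Frigeri and Grasselli [FG] constructed weak solutions for $\hat\rho=0$, $m=1$ and variable viscosity, and left their uniqueness in two dimensions open. Existence was extended to degenerate mobility in [FGR] and to unmatched densities in [F1, F2]. The best uniqueness results known to me are the following.

* Frigeri, Gal and Grasselli [FGG] proved uniqueness of weak solutions when **both viscosity and density are constant**. For variable viscosity they proved weak–strong uniqueness, if the potential is regular or the mobility is degenerate.
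* For $m=1$, Gal, Giorgini, Grasselli and Poiatti [GGGP] constructed global **strong** solutions, with $u_0,\mu_0\in H^1$. These are unique if $\|\varphi_0\|_\infty<1$ or if $\hat\rho=0$. They also showed that weak solutions become strong for $t>0$, and noted that neither weak nor weak–strong uniqueness was available.

### Hypotheses and weak solutions

Assume that $J\in W^{1,1}(\mathbb R^2)$, $a\in W^{1,\infty}(\Omega)$, $|\hat\rho|<\bar\rho$, $F\in C^2(-1,1)$ and $h\in L^2(\Omega\times(0,T))$. Let $\nu>0$ and $m\ge0$ be Lipschitz on $[-1,1]$. Put
$$\lambda(x,s)=m(s)(F''(s)+a(x)),\qquad \beta(x,s)=\int_0^s\lambda(x,s')\,ds'.$$
We assume one of the following.

* **(H1)** $(1-s^2)\lambda$ extends to a positive continuous function on $\overline\Omega\times[-1,1]$.
* **(H2)** $\lambda$ extends to a positive continuous function on $\overline\Omega\times[-1,1]$.

For (1.2), under the condition $\min a>\vartheta_c-\vartheta$ of [FG], every positive mobility gives (H1), and $m(s)=1-s^2$ gives (H2).

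The flux, and the force $\mu\nabla\varphi$ modulo gradients, are
$$j=\nabla[\beta(x,\varphi)]+G,\qquad G=\Big(m(\varphi)\varphi-\int_0^\varphi m\Big)\nabla a-m(\varphi)\nabla J*\varphi,$$
$$\mathcal K=\varphi\,\nabla J*\varphi-\tfrac12\varphi^2\nabla a .$$
On $\{|\varphi|\le1\}$, both $G$ and $\mathcal K$ are bounded in $L^\infty$ and Lipschitz from $L^2$ to $L^2$. Also $j-\lambda(x,\varphi)\nabla\varphi$ is bounded.

Let $L^2_\sigma$ and $V=H^1_{0,\sigma}$ be the usual solenoidal spaces. A **weak solution** with data $u_0\in L^2_\sigma$ and $|\varphi_0|\le1$ is a pair $(u,\varphi)$ such that:

1. $u\in C_w([0,T];L^2_\sigma)\cap L^2(0,T;V)$, and $u(t)\to u_0$ in $L^2$ as $t\downarrow0$.
2. $\varphi,\beta(x,\varphi)\in L^2(0,T;H^1)$, $\partial_t\varphi\in L^2(0,T;(H^1)')$, $\varphi(0)=\varphi_0$ and $|\varphi|\le1$. Under (H1), $|\varphi|<1$ a.e.
3. $\langle\partial_t\varphi,\chi\rangle=\int(u\varphi-j)\cdot\nabla\chi$ for all $\chi\in H^1$ and a.e. $t$.
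4. For all $z\in C^1([0,T];H^2\cap V)$ and $t'\le t$,
$$\Big[\int\rho u\cdot z\Big]_{t'}^t=\int_{t'}^t\!\!\int u\cdot(\rho\,\partial_tz+q\cdot\nabla z)-2\nu(\varphi)Du:Dz+(\mathcal K+h)\cdot z.\tag{1.3}$$

Strong attainment of $u_0$ is automatic if $\hat\rho=0$. In general it follows from the usual energy inequality started at time $0$.

### New results

**Theorem 1.** *Under (H1) or (H2), there is at most one weak solution with given initial data.*

There is no smallness, regularity or separation assumption on the data. In particular, for the potential (1.2) and a force $h\in L^2(\Omega)$, the generalized semiflow of [FG] is a semigroup. I do not treat potentials more singular than (H1) allows, or forces that are only in $L^2(0,T;V')$.

Write $\Omega_r(x)=\Omega\cap\{|\cdot-x|<r\}$ and $Q_r(x,t)=\Omega_r(x)\times[t-r^2,t]$.

**Theorem 2.** *Let $u\in L^\infty(0,T;L^2_\sigma)\cap L^2(0,T;V)$, and let $\varphi$ satisfy 2 and 3. Then $\varphi$ is continuous on $\overline\Omega\times(0,T]$. For every $\varepsilon>0$ there is $c>0$, depending only on $\varepsilon$, $\Omega$, the coefficients and the norm of $u$, such that for $x\in\overline\Omega$, $0<t\le T$ and $r\le c\min(t,1)^{1/2}$:*

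1. *$\operatorname{osc}_{Q_r(x,t)}\varphi\le\varepsilon$.*
2. *Under (H1), $\Lambda:=1-|\varphi(x,t)|$ is positive, and $|\varphi-\varphi(x,t)|\le\varepsilon\Lambda$ on $\Omega_r(x)\times[t-\Lambda r^2,t]$.*
3. *$\|j\|_{L^4(Q_r(x,t))}+\|\nabla\varphi\|_{L^4(Q_r(x,t))}\le\varepsilon$.*

### Method

Near a pure phase, $w=1-\varphi$ behaves like a solution of $w_t=\Delta\log w$. For local solutions of this equation even continuity requires extra conditions [L]. We use the no-flux condition to show that a droplet loses mass to large scales at a rate of essentially at most $4\pi$. This rate is familiar from maximal solutions of logarithmic diffusion [DP]. A droplet that concentrates must lose mass at a rate of at least $8\pi$. The gap between these rates gives Theorem 2.

Uniqueness then follows by duality. The difference of the two chemical potentials, which we cannot estimate, cancels against the difference of the two densities.

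The local arguments use De Giorgi's method and DiBenedetto's intrinsic scaling [Di]. The $H^{-1}$ estimate for the difference of concentrations follows [FGG]. The time weights are inspired by work on the inhomogeneous Navier–Stokes equations with constant viscosity [PZZ, Da].

## 2. Rescaling

Assume (H1) until stated otherwise. The limit of $(1-s)\lambda(x,s)$ as $s\to1$ is independent of $x$. We make it equal to $1$ by changing the unit of time, which only changes constants. Statements about the phase $-1$ follow by replacing $\varphi$ with $-\varphi$.

Given a centre $x_0\in\overline\Omega$, a time $t_0$, a radius $r$ and an amplitude $\Lambda\in(0,1]$, put
$$w(y,s)=\Lambda^{-1}(1-\varphi)(x_0+ry,\ t_0+\Lambda r^2s),\qquad y\in\mathcal O:=(\Omega-x_0)/r.$$
For $0<\tau<2/\Lambda$ define
$$\alpha(y,\tau)=\Lambda\tau\,\lambda(x_0+ry,1-\Lambda\tau),\qquad b(y,\tau)=\int_\tau^1\alpha(y,\tau')\frac{d\tau'}{\tau'}.$$
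Then, with zero flux on $\partial\mathcal O$,
$$w_s+U\cdot\nabla w=\operatorname{div}(\alpha\nabla\log w+g)=-\operatorname{div}\big(\nabla[b(y,w)]+g'\big).\tag{2.1}$$
Here $U=\Lambda ru$ is solenoidal, and
$$\|U\|_{L^\infty L^2}\le C\Lambda,\qquad \|U\|_{L^4L^4}\le C,\qquad |g|+|g'|+|\nabla_yb(y,\tau)|\le Cr.$$
There are constants $c_0,C_0>0$ and $w_*\in(0,\frac15)$ such that
$$\alpha\ge c_0,\qquad \alpha\le C_0\ \text{ if }\Lambda\tau\le1,\qquad |\alpha-1|\le\tfrac1{100}\ \text{ if }\Lambda\tau\le w_*.\tag{2.2}$$

Write $B_R(y)=\mathcal O\cap\{|\cdot-y|<R\}$, $B_R=B_R(0)$ and $\langle y\rangle=1+|y|$. Put $\iota(y)=1$ if $\operatorname{dist}(y,\partial\mathcal O)>2$, and $\iota(y)=\frac12$ otherwise.

**Conventions.** Every rescaled statement is asserted for $r\le r_0$, where $r_0$ may depend on the parameters of the statement. Constants never depend on $x_0,t_0,r,\Lambda$ or $\varphi_0$.

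For fixed $R$ and small $r$, the set $B_R(y)$ has area at least $R^2$ and is star-shaped with respect to a disc of radius $R/4$. Thus the Poincaré and Sobolev inequalities hold uniformly on these sets.

We use the standard chain rule $\frac d{ds}\int\Psi(y,w)=\langle w_s,\partial_w\Psi(y,w)\rangle$, valid when $\Psi$ and $\partial_w\Psi$ are Lipschitz. Unbounded test functions are obtained by truncation.

## 3. Lower bounds by global barriers

Let $\Phi$ be the mean-zero Neumann function of $\Omega$, so that $\Delta_x\Phi(x,x')=\delta_{x'}-1/|\Omega|$. Reflection of the pole gives the classical estimates
$$2\pi\Phi(x,x')=\log|x-x'|+\log\big(|x-x'|+\operatorname{dist}(x',\partial\Omega)\big)+O(1),\qquad |\nabla_x\Phi|\le \frac C{|x-x'|}.$$
Let $\sigma$ be a bounded probability density supported in $B_R$. Integrating $\Phi$ against $\sigma$ and adding a constant gives a function $H$ on $\mathcal O$ with
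$$\Delta H=\sigma-\frac1{|\mathcal O|},\qquad \partial_nH=0,\qquad |\nabla H|\le C,$$
$$\frac{\log\langle y\rangle}{2\pi\iota(0)}\le H\le\frac{\log\langle y\rangle}{\pi}+C.\tag{3.1}$$
Here $C$ depends on $\sigma$ only through $R$ and $\|\sigma\|_\infty$.

Let $A>0$ and $k\in\mathbb R$. Let $S$ be Lipschitz, nondecreasing, zero on $(-\infty,0]$ and constant near $+\infty$. Put
$$v=b(y,w)-AH-k,\qquad \mathcal E(y,w)=\int_w^{2/\Lambda}S\big(b(y,\tau)-AH(y)-k\big)\,d\tau.$$
Since $|\mathcal O|=|\Omega|/r^2$, we have $\frac12|g'|^2\le C_1/|\mathcal O|$ for a fixed $C_1$. Testing (2.1) with $-S(v)$ therefore gives
$$\frac d{ds}\int\mathcal E+\frac12\int S'(v)|\nabla v|^2\le A\int\sigma S(v)+\frac1{|\mathcal O|}\int\big(C_1S'(v)-AS(v)\big)+\int|U||\nabla_y\mathcal E|.\tag{3.2}$$
In the last term $\nabla_y$ acts only on the explicit dependence on $y$. Hence
$$|\nabla_y\mathcal E|\le C(1+A)\int_w^{2/\Lambda}S'\big(b(y,\tau)-AH-k\big)\,d\tau.\tag{3.3}$$

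**Lemma 3.1 (persistence of mass).** *Consider the property*
$$|\{w(s)\ge\delta\}\cap B_K|\ge\delta.\tag{3.4}$$

*(a) For each $\varepsilon>0$ there are $\theta,\delta,K>0$ such that $|\{w(0)\ge\varepsilon\}\cap B_1|\ge\varepsilon$ implies (3.4) for $0\le s\le\theta$.*

*(b) For each $L\ge1$ there are $\Lambda_0,\delta,K>0$ such that (3.4) holds for $0\le s\le1$ whenever*
$$\Lambda\le\Lambda_0,\qquad \int_{B_2}w(0)\ge6\pi\iota(0),\qquad\int_{B_2}w(0)^2\le L.$$

*Proof.* Take $\sigma$ uniform on $B_1$ and $S(v)=\min(v^+/n,1)$. Put
$$\mathcal D(y,w)=\mathcal E(y,0)-\mathcal E(y,w)=\int_0^wS\big(b(y,\tau)-AH-k\big)\,d\tau.$$
We will choose the parameters so that the integrand vanishes for $\tau\ge C\langle y\rangle^{-9/4}$. Then
$$\mathcal D\le\min(w,C\langle y\rangle^{-9/4}),$$
so any positive lower bound for $\int\mathcal D$ implies (3.4). Moreover, (3.2) and (3.3) give
$$\frac d{ds}\int\mathcal D\ge-A-\frac{C_1}n-C\Lambda.\tag{3.5}$$

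(a) Take $n=1$, $k=0$ and $A=6\pi C_0$. By (2.2), $b(y,\tau)>AH$ implies $\tau\le e^{-AH/C_0}\le\langle y\rangle^{-3}$.

For $\tau\le1$ we have $b\ge c_0\log(1/\tau)$, so $\mathcal D(y,\varepsilon)\ge c(\varepsilon)>0$ on $B_1$. Thus $\int\mathcal D$ is bounded below at $s=0$. By (3.5) it remains so for a short time.

(b) Take $A=5\pi\iota(0)$, $n\ge3C_1$ and
$$k=-n-C_0\log(3L)-A\sup_{B_2}H.$$
Assume $\Lambda\le\min(w_*,1/(3L))$. If $b(y,\tau)>AH+k$, then (2.2) and (3.1) give
$$\tau\le C(L),\qquad 1.01\log^+(1/\tau)\ge\tfrac52\log\langle y\rangle+k.$$
Hence $\tau\le C(L)\langle y\rangle^{-9/4}$, as required.

On $B_2$ we have $\mathcal D\ge\min(w,3L)\ge w-w^2/(3L)$. So $\int\mathcal D\ge6\pi\iota(0)-\frac13$ at $s=0$. Choose $\Lambda_0$ so that the term $C\Lambda$ in (3.5) is at most $\frac13$. Then $\int\mathcal D\ge\pi\iota(0)-1>\frac12$ for $0\le s\le1$. ∎

**Lemma 3.2 (negative moments).** *There is a fixed $N$ with the following property. Given $\varepsilon>0$ and $K\ge1$, there is $\theta_0\in(0,1]$ such that $|\{w(0)\ge\varepsilon\}\cap B_K|\ge\varepsilon$ implies*
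$$\int_{\mathcal O}\langle y\rangle^{-N}w(y,s)^{-5}\,dy\le C(\varepsilon,K,s)\qquad(0<s\le\theta_0).$$
*The bound is nonincreasing in $s$.*

*Proof.* **Step 1: choice of $\sigma$.** Let $E=\{w(0)\ge\varepsilon\}\cap B_K$ and $\varepsilon_1=\varepsilon/(2\pi(K+1)^2)$. For small $\ell>0$ put
$$E_\ell=\{y\in B_{K+1}:|E\cap B_\ell(y)|\ge\varepsilon_1\ell^2\}.$$
By Fubini, $\int|E\cap B_\ell(y)|\,dy\ge\varepsilon\ell^2$, so $|E_\ell|\ge\varepsilon/(2\pi)$. Let $\sigma$ be uniform on $E_\ell$.

Apply Lemma 3.1(a) with radius $\ell r$ at each $y\in E_\ell$. With $\theta,\delta,K_1$ independent of $\ell$, we obtain
$$|\{w(s)\ge\delta\}\cap B_{K_1\ell}(y)|\ge\delta\ell^2\qquad(0\le s\le\theta_0:=\theta\ell^2).$$
Cover $E_\ell$ by such balls with bounded overlap. For every $f\in H^1(\mathcal O)$ vanishing on $\{w(s)\ge\delta\}$, Poincaré's inequality gives
$$\int\sigma f^2\le C\ell^2\|\nabla f\|_2^2,\tag{3.6}$$
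with $C$ independent of $\ell$.

The same functions satisfy
$$\int\langle y\rangle^{-6}f^4\le C_\ell\|\nabla f\|_2^4.\tag{3.7}$$
To see this, extend $f$ to $\mathbb R^2$ with comparable Dirichlet integral; the constant of this extension is scale invariant. The extension vanishes on a set of measure at least $\delta\ell^2$ in a fixed disc. The Sobolev–Poincaré inequality then gives $\int_{|y|<R}f^4\le C_\ell R^4\|\nabla f\|_2^4$ for $R\ge K+2$. Summing over dyadic $R$ proves (3.7).

**Step 2: a differential inequality.** Put
$$p=6/c_0,\qquad A=\max(pC_1,12\pi C_0),\qquad \kappa=1-1/(pC_0)\in(0,1).$$
Choose $k\ge0$ so that $b\le k$ where $w\ge\delta$. With $v_n=\min(v^+,n)$, take
$$S(v)=e^{pv_n}-1,\qquad f=e^{pv_n/2}-1.$$
Then
$$\tfrac12S'|\nabla v|^2=\tfrac2p|\nabla f|^2,\qquad S\le2f^2+1,\qquad C_1S'-AS\le pC_1.$$
By (3.6) we can fix $\ell$ so small that $2A\int\sigma f^2\le\frac1p\|\nabla f\|_2^2$.

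Only $\tau\le1$ contributes to $\mathcal E$ and to (3.3). There $|d\tau/db|\le Ce^{-b/C_0}$. Since $e^{-AH/C_0}\le\langle y\rangle^{-6}$, changing variables from $\tau$ to $b$ gives
$$\mathcal E+|\nabla_y\mathcal E|\le C\langle y\rangle^{-6}(1+f)^{2\kappa}.$$
By Hölder's inequality and (3.7), both $Z=\int\mathcal E$ and $\int|U||\nabla_y\mathcal E|$ are at most $C(1+\|\nabla f\|_2^2)^\kappa$. Thus (3.2) and Young's inequality yield
$$Z'+cZ^{1/\kappa}\le C.$$
Consequently $Z(s)\le C(1+s^{-\kappa/(1-\kappa)})$, independently of $n$ and $Z(0)$.

Let $n\to\infty$. For $w\le1$ the limiting integrand satisfies
$$\mathcal E\ge e^{-p(AH+k)}\int_w^1\tau^{-6}\,d\tau-1.$$
Multiply by $\langle y\rangle^{-3}$, integrate, and use (3.1). The lemma follows with $N=3+pA/\pi$. ∎

## 4. Continuity

Consider a local solution, with zero flux on $\partial\mathcal O$, of
$$\partial_sP(z)+U\cdot\nabla P(z)=\operatorname{div}(\tilde\alpha\nabla z+g).\tag{4.1}$$
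Here $P(z)$ is one of $z$, $e^z$, $-e^{-z}$, and $U,g$ obey the bounds of Section 2. The coefficient $\tilde\alpha$ lies between two positive constants on the superlevel sets that we use. Put
$$f_k=(z-k)^+,\qquad e_k=\int_0^{f_k}\tau P'(k+\tau)\,d\tau,\qquad I_k=f_k^2+(1+|U|)e_k+r^2\mathbf 1_{\{z>k\}}.$$
For a cutoff $0\le\eta\le1$, testing with $\eta^2f_k$ gives
$$\frac d{ds}\int\eta^2e_k+c\int|\nabla(\eta f_k)|^2\le C\big(1+\|\nabla\eta\|_\infty^2+\|\eta_s\|_\infty\big)\int_{\operatorname{supp}\eta}I_k.\tag{4.2}$$

**Lemma 4.1.** *Let $d>0$. Suppose that for all $k\in[k_0,k_0+d]$,*
$$P'(k)\ge\kappa_0>0,\qquad \|I_k\|_{L^\infty(0,\theta;L^{4/3}(B_2))}\le Ld^2.$$
*There is $c>0$, depending only on $L$, $\theta$ and the constants in (4.2), such that*
$$\int_0^\theta|\{z(s)>k_0\}\cap B_2|^{1/4}ds\le c\kappa_0$$
*implies $z\le k_0+d$ on $B_1\times(\theta/2,\theta)$.*

*Proof.* Put $k_i=k_0+d(1-2^{-i})$ and $s_i=\theta(1-2^{-i})/2$. Define
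$$a_i(s)=|\{z(s)>k_i\}\cap B_{1+2^{-i}}|,\qquad Y_i=\int_{s_i}^\theta a_i^{1/4}\,ds.$$
Use (4.2) with a cutoff between consecutive cylinders. By Hölder's inequality, the time integral of its right side is at most $C4^id^2Y_i$.

On $\{z>k_{i+1}\}$ we have $f_{k_i}\ge2^{-i-1}d$ and $e_{k_i}\ge\kappa_04^{-i-2}d^2$. With $\|\eta f\|_{16}\le C\|\nabla(\eta f)\|_2$, this gives
$$\kappa_0\sup_{s\ge s_{i+1}}a_{i+1}+\int_{s_{i+1}}^\theta a_{i+1}^{1/8}\,ds\le C16^iY_i.$$
Thus $Y_{i+1}\le C^{i+1}\kappa_0^{-1/8}Y_i^{9/8}$, and $Y_i\to0$ if $Y_0\le c\kappa_0$. ∎

**Corollary 4.2.** *Under the hypothesis of Lemma 3.2, for each $\theta\le\theta_0$ there is $\delta>0$ such that $w\ge\delta$ on $B_1\times(3\theta/4,\theta)$.*

*Proof.* Apply Lemma 4.1 on $(\theta/2,\theta)$ with $z=-\log w$, $P(z)=-e^{-z}$, $d=1$ and $\kappa_0=e^{-k_0-1}$. Lemma 3.2 bounds $I_k$ uniformly for $k\ge0$. It also gives $|\{z(s)>k_0\}\cap B_2|^{1/4}\le Ce^{-5k_0/4}$. Take $k_0$ large. ∎

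**Lemma 4.3.** *Let $P(z)=z$ and $\theta\le1$. Suppose that $z\le\bar z$ on $B_3\times(0,\theta)$, that $\tilde\alpha$ lies between two positive constants on $\{z>\bar z-d\}$, and that $z(0)\le\bar z-d$ on half of $B_1$. There is $\gamma>0$, independent of $d$, such that, if $r\le\gamma d$,*
$$z\le\bar z-\gamma d\quad\text{on }B_1\times((1-\gamma)\theta,\theta).$$

*Proof.* Use (4.2) with $k=\bar z-d$ and a time-independent cutoff between $B_1$ and $B_2$. It gives
$$\int\eta^2(d^2-f_k^2)(s)\ge d^2\big(\tfrac12-Cs\big).$$
Hence $|\{z(s)\le\bar z-cd\}\cap B_2|\ge c$ for $s\le\theta_*$, with $c,\theta_*$ independent of $d$.

Suppose first that $\theta\le\theta_*$. Put $d_i=2^{-i}cd$ and $A_i=\{z>\bar z-d_i\}\cap(B_2\times(0,\theta))$. If $r\le d_i$, then (4.2) gives $\iint_{A_i}|\nabla z|^2\le Cd_i^2$.

Apply the $L^1$ Poincaré inequality to $\min((z-\bar z+d_i)^+,d_{i+1})$ at each time. We get
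$$|A_{i+1}|\le C|A_i\setminus A_{i+1}|^{1/2}.$$
Squaring and summing gives $|A_n|\le Cn^{-1/2}$. For a large fixed $n$, Lemma 4.1 applies with level $\bar z-d_n$ and increment $d_{n+1}$.

If $\theta>\theta_*$, repeat this argument on a bounded number of equal subintervals. ∎

**Proof of Theorem 2(1).** Fix $\varepsilon<\frac12$ and take $\Lambda=1$. Choose $\theta$ so small that Corollary 4.2, with $K=1$, applies to both $\varphi$ and $-\varphi$.

Suppose that on $B_3\times(0,\theta)$ the essential oscillation of $\varphi$ is at least $2\varepsilon$. After changing the sign of $\varphi$ if necessary, $\varphi(0)\le\bar z-\varepsilon$ on half of $B_1$, where $\bar z$ is the essential supremum on the cylinder. Corollary 4.2 gives $\varphi\le1-\delta$ on $B_1\times(3\theta/4,\theta)$.

If $\bar z>1-\delta/2$, the supremum has dropped by $\delta/2$. Otherwise $\lambda(x,\varphi)$ is bounded on $\{\varphi>\bar z-\varepsilon\}$, because $\bar z-\varepsilon\ge-1+\varepsilon$. Then Lemma 4.3 applies to $z=\varphi$. Under (H2), Lemma 4.3 applies directly.

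In every case the oscillation drops by a fixed amount on a cylinder with the same top centre, smaller by a fixed factor. Start from $r=\min(r_0,\sqrt t)$. After a bounded number of steps the oscillation is less than $2\varepsilon$. This also proves continuity. ∎

## 5. The Harnack inequality and the flux

### 5.1 An $L^2$ inequality

Take $\Lambda=1$ and suppose that $w\le w_*$ on $B_2(y)$ during some time interval. Let $0\le\zeta\le1$ be smooth and supported in the disc of radius $2$ about $y$. Test (2.1) with $2\zeta^2w$.

The principal term is $-8\int\alpha\zeta^2|\nabla\sqrt w|^2$, and $8\alpha\ge7.92$. By Young's inequality, the other terms cost an arbitrarily small part of this term, plus
$$C\int w(\zeta^2+|\nabla\zeta|^2)+C\int|U|\zeta w^2\le C_\zeta\|\zeta w\|_2.$$
Here we used $|\nabla\zeta|^2\le C_\zeta\zeta$ and $w\le1$. Thus
$$\frac d{ds}\|\zeta w\|_2^2\le-7.9\,\|\nabla(\zeta\sqrt w)\|_2^2+C_\zeta\|\zeta w\|_2.\tag{5.1}$$

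On $\mathbb R^2$, Beckner's sharp Hausdorff–Young inequality [B] and Hölder's inequality give, for every $k>0$,
$$\|f\|_4^4\le\frac{16}{27}\|\hat f\|_{4/3}^4\le\frac{16}{27}\,\frac{(k\|f\|_2^2+\|\nabla f\|_2^2)^2}{4\pi k}.$$
Optimizing in $k$ yields $\|f\|_4^4\le\frac{16}{27\pi}\|f\|_2^2\|\nabla f\|_2^2$. Near $\partial\mathcal O$, flattening and even reflection multiply this constant by $2+O(r)$.

Apply this to $f=\zeta\sqrt w$. Since $7.9\cdot27/16>13$, for any $M>\int_{B_2(y)}w$ we obtain
$$\frac d{ds}\|\zeta w\|_2^2\le-\frac{13\pi\iota(y)}M\int\zeta^4w^2+C_\zeta\|\zeta w\|_2.\tag{5.2}$$
The next proof works because $13\pi$ is more than twice the constant $6\pi$ in Lemma 3.1(b).

### 5.2 Exclusion of concentration

**Proposition 5.1.** *There are $c,C>0$ such that the following holds for $\Lambda=1$ and $r\le c\min(t_0,1)^{1/2}$. With $M_0=\int_{B_1}w(0)$,*
$$\|w(-\tau)\|_{L^2(B_1(y))}\le C(\tau+M_0e^{|y|})\qquad(y\in\overline{\mathcal O},\ 0\le\tau\le1).$$

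*Proof.* **Choice of constants.** Put $C_2=100e^4$ and fix an integer $n\ge200C_2$. Choose cutoffs $\zeta_1,\dots,\zeta_n$ that equal $1$ on the unit disc, are supported in the disc of radius $2$, and satisfy $\zeta_{i+1}=1$ on $\operatorname{supp}\zeta_i$. Define $E_y\ge0$ by
$$E_y(s)^2=\frac1n\sum_i\|\zeta_i(\cdot-y)w(s)\|_2^2.$$
Then $\|w\|_{L^2(B_1(y))}\le E_y\le\|w\|_{L^2(B_2(y))}<8$. Since $\zeta_{i+1}^4\ge\zeta_i^2$,
$$\frac1n\sum_i\int\zeta_i(\cdot-y)^4w^2\ge E_y^2-\frac1n\int_{B_2(y)}w^2.\tag{5.3}$$

Let $C_3\ge1$ bound the constants $C_{\zeta_i}$. Put $C_*=20C_3$ and $L=C_2C_*^2$. Take $\Lambda_0$ from Lemma 3.1(b), and put $\varepsilon_1=\frac12\min(w_*,\Lambda_0)$. By Theorem 2(1) we can choose $c$ so that
$$\operatorname{osc}_{B_4(y)\times[-1,0]}w\le\varepsilon_1\quad\text{for all }y.\tag{5.4}$$

Fix $M_1>M_0$. For $0<\tau\le1$ we have the implication
$$|\{w(s)\ge\delta\tau\}\cap B_K(y)|\ge\delta\ \text{ for all }s\in[-\tau,0]\quad\Longrightarrow\quad\tau\le C(\delta,K)M_1e^{|y|}.\tag{5.5}$$
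Indeed, apply Lemma 3.2 with centre $y$, amplitude $\tau$ and initial time $-\theta_0\tau$. It gives $\int_{B_1}(\tau/w(0))^5\le C\langle y\rangle^N$. Jensen's inequality then gives $\tau\le CM_1\langle y\rangle^{N/5}$.

Let $C_4$ bound $C(\delta,K)$ both for the pair $(\varepsilon_1,1)$ and for the pair given by Lemma 3.1(b). Put
$$\tau_y=C_4M_1e^{|y|},\qquad p_y(\tau)=\max(\tau,\,2\tau_y-\tau).$$
Note that $\max(\tau,\tau_y)\le p_y(\tau)\le2\max(\tau,\tau_y)$.

**Comparison.** We claim that
$$E_y(-\tau)<C_*p_y(\tau)\qquad(y\in\overline{\mathcal O},\ 0\le\tau\le1).\tag{5.6}$$
This holds at $s=-1$. If it fails later, let $s_1$ be the first time at which equality holds, and let $y$ be a point of equality.

Since $E_y<8<C_*$, we have $\tau_y<1$. By (5.5) with $\tau=1$, the function $w$ is less than $\varepsilon_1$ somewhere in $B_1(y)\times[-1,0]$. By (5.4), $w\le2\varepsilon_1\le w_*$ on $B_2(y)\times[-1,0]$. So (5.1) and (5.2) apply.

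Write $\tau=-s$. On a short time interval before $s_1$,
$$0.99\,C_*p_y(\tau)\le E_y(s)<C_*p_y(\tau),\qquad\int_{B_2(y)}w(s)^2\le Lp_y(\tau)^2.\tag{5.7}$$
For the last bound, cover $B_2(y)$ by at most $25$ sets $B_1(y')$ with $|y'-y|\le2$. Then use (5.6) and $p_{y'}\le2e^2p_y$.

We show that $E_y(s)-C_*p_y(-s)$ decreases just before $s_1$. This contradicts the choice of $s_1$.

*Case 1: $-s_1<\tau_y$.* Here $\frac d{ds}p_y(-s)=1$, while (5.1) gives $E_y'\le C_3<C_*$.

*Case 2: $-s_1\ge\tau_y$.* Before $s_1$ we have $p_y(\tau)=\tau>\tau_y$. Since $E_y<8\varepsilon_1$, (5.7) gives $\tau\le\Lambda_0$. We must then have
$$\int_{B_2(y)}w(-\tau)<6\pi\iota(y)\,\tau.$$
Otherwise Lemma 3.1(b) would apply with centre $y$, amplitude $\tau$ and initial time $-\tau$, and (5.5) would give $\tau\le\tau_y$.

Now (5.2), (5.3) and (5.7) give
$$E_y'\le-\frac{13}{12}\frac{E_y}\tau\Big(1-\frac{C_2}{0.98\,n}\Big)+C_3\le-\frac{13}{12}(0.99)^2C_*+\frac{C_*}{20}<-C_*.$$
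Since $\frac d{ds}p_y(-s)=-1$, the difference decreases in this case too.

This proves (5.6). Let $M_1\downarrow M_0$. ∎

### 5.3 Proof of Theorem 2(2)

We may assume $\varphi(x_0,t_0)>1-\varepsilon_1$, since the other cases follow from part (1) or by symmetry. Take $r=c\min(t_0,1)^{1/2}$ with $c$ small. By (5.4), $w\le w_*$ on $B_4\times[-1,0]$, so $M_0\le1$.

We also have $M_0>0$. Otherwise Proposition 5.1 would give $\varphi(t_0)\equiv1$, whereas the conserved mean of $\varphi$ lies in $(-1,1)$.

Rescale with the amplitude $\Lambda=M_0$. Proposition 5.1 gives
$$\int_{B_1}w(0)=1,\qquad\sup_{-1\le s\le0}\|w(s)\|_{L^2(B_4)}\le C.$$

*Upper bound.* Apply Lemma 4.1 around each point of $B_2$, with $z=\log w$, $P(z)=e^z$ and $d=\kappa_0=1$. For $k\ge0$ we have $f_k\le\log^+w$ and $e_k\le wf_k$. Also $|U|w\le2|U|/\Lambda$ is bounded in $L^\infty L^2$. Hence $I_k$ is bounded in $L^\infty L^{4/3}$, uniformly in $k\ge0$.

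Since $|\{z(s)>k_0\}\cap B_4|\le Ce^{-2k_0}$, a large $k_0$ gives $w\le C$ on $B_2\times[-\frac12,0]$.

*Lower bound.* By (5.1), $\frac d{ds}\|\zeta_1w\|_2\le C$. This inequality is unchanged by the amplitude rescaling. So $\|\zeta_1w(-\theta)\|_2\ge c$ for all small $\theta$.

Together with the upper bound, this gives $|\{w(-\theta)\ge c\}\cap B_2|\ge c$, with $c$ independent of $\theta$. For a small fixed $\theta$, Corollary 4.2 yields $w\ge\delta$ on $B_1\times[-\theta/4,0]$.

*Oscillation.* On this last cylinder, $\pm w$ solve (4.1) with $P(z)=z$ and the uniformly elliptic coefficient $\alpha/w$. Iterate Lemma 4.3 as in the proof of part (1). The oscillation becomes at most $\varepsilon\delta$ on a cylinder with top centre $(0,0)$ and size depending only on $\varepsilon$.

Finally, $\delta M_0\le1-\varphi(x_0,t_0)\le CM_0$. Undoing the scaling proves (2). ∎

### 5.4 Proof of Theorem 2(3)

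Consider $f_s-\operatorname{div}(\tilde\alpha\nabla f+X)=Y$, with zero flux and zero initial value, on a time interval of bounded length. For constant $\tilde\alpha>0$, maximal regularity for the Neumann heat equation gives the space-time estimate
$$\|\nabla f\|_{L^4}\le C(\|X\|_{L^4}+\|Y\|_{L^2}).\tag{5.8}$$
These norms are invariant under parabolic scaling, so (5.8) holds uniformly on $\mathcal O$. By a Neumann series it also holds when $\tilde\alpha$ is uniformly close to a positive constant.

Assume (H1) and, say, $\varphi(x_0,t_0)\ge0$. Rescale with $\Lambda=1-\varphi(x_0,t_0)$. By part (2) we may assume $|w-1|\le\varepsilon$ on $B_3\times[-9,0]$. There $\tilde\alpha=\alpha/w$ is close to a constant in $[c_0,C_0]$, and we extend it by that constant.

The energy inequality (4.2), applied to $\pm(w-1)$, gives $\|\nabla w\|_{L^2(B_2\times(-4,0))}\le C(\varepsilon+r)$. Let $\eta$ be a cutoff between $B_1\times(-1,0)$ and $B_2\times(-4,0)$. Apply (5.8) to $f=\eta(w-1)$, for which
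$$X=\eta\big(g-U(w-1)\big)-\tilde\alpha(w-1)\nabla\eta,$$
$$Y=\eta_s(w-1)-\nabla\eta\cdot\big(\tilde\alpha\nabla w+g-U(w-1)\big).$$
We obtain $\|\nabla w\|_{L^4(B_1\times(-1,0))}\le C(\varepsilon+r)$. In the original variables,
$$\int_{t_0-\Lambda r^2}^{t_0}\int_{\Omega_r(x_0)}|j|^4\le C\Lambda(\varepsilon+r)^4.$$

Put $\Lambda_i=1-|\varphi(x_0,t_i)|$ and $t_{i+1}=t_i-\Lambda_ir^2$. By continuity and part (2), this sequence passes $t_0-r^2$ after finitely many steps. Up to that point $\sum\Lambda_i\le2$. Summing the last estimate gives $\|j\|_{L^4(Q_r)}\le C(\varepsilon+r)$. Also $|\nabla\varphi|\le C(|j|+1)$.

Under (H2), apply (5.8) directly to $\eta(\varphi-\varphi(x_0,t_0))$ with $\Lambda=1$, using part (1). ∎

## 6. The momentum equation

We return to the original variables and fix a weak solution. Constants may now depend on it. For a compact time interval $I$, let
$$\mathbb E(I)=H^1(I;L^2_\sigma)\cap L^2(I;H^2\cap V),$$
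$$\|v\|_{\mathbb E(I)}=\|\partial_tv\|_{L^2L^2}+\|v\|_{L^2H^2}+\|\nabla v\|_{L^\infty L^2}.$$
Ladyzhenskaya's inequality gives $\|\nabla v\|_{L^4(\Omega\times I)}\le C\|v\|_{\mathbb E(I)}$.

Since $\partial_t\rho+\operatorname{div}q=0$ with zero flux, for $v,z\in\mathbb E(I)$ we have
$$\frac d{dt}\int\rho\,v\cdot z=\int(\rho\,\partial_tv+q\cdot\nabla v)\cdot z+v\cdot(\rho\,\partial_tz+q\cdot\nabla z).\tag{6.1}$$
Consider the forward $(+)$ and backward $(-)$ linear problems
$$\pm(\rho\,\partial_tv+q\cdot\nabla v)-\operatorname{div}(2\nu(\varphi)Dv)+\nabla\Pi=f.\tag{6.2}$$

**Lemma 6.1.** *There is $c_*\in(0,1)$ with the following property. Let $I=[t',t]\subset(0,T]$ satisfy $|I|\le c_*\min(t,1)$. For $f\in L^2(\Omega\times I)$ and an initial, respectively final, value $v_0\in V$, problem (6.2) has a unique solution in $\mathbb E(I)$, and*
$$\|v\|_{\mathbb E(I)}\le C(\|\nabla v_0\|_2+\|f\|_{L^2(\Omega\times I)}).$$
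*The constant $C$ is independent of $I$.*

*Proof.* Put $r=|I|^{1/2}$. Given $\varepsilon>0$, Theorem 2 and $u\in L^4(\Omega\times(0,T))$ let us choose $c_*$ so that, for every $x$,
$$\operatorname{osc}_{Q_r(x,t)}\varphi+\big\||q|+|\nabla\varphi|\big\|_{L^4(Q_r(x,t))}\le\varepsilon.\tag{6.3}$$
Let $\tilde\rho=\rho(\cdot,t)$. A partition of unity at scale $r$ gives a time-independent $\tilde\nu$ with
$$\|\tilde\nu-\nu(\varphi)\|_{L^\infty(\Omega\times I)}+r\|\nabla\tilde\nu\|_\infty\le C\varepsilon.$$

First solve $\pm\tilde\rho\,\partial_tv-\operatorname{div}(2\tilde\nu Dv)+\nabla\Pi=f$. Galerkin approximation and testing with $\partial_tv$ give the required bounds for $\partial_tv$ and $\nabla v$.

Next use the local interior and boundary $H^2$ estimates for the stationary Stokes system with Lipschitz viscosity (see [GM]). Rescaled to balls of radius $r$ and summed, they give
$$\|v\|_{H^2}\le C\big(\|f\|_2+\|\partial_tv\|_2+r^{-1}\|\nabla v\|_2\big).$$
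Since $|I|=r^2$, the asserted estimate holds for the frozen problem.

Now cover $\Omega\times I$ by cylinders $Q=Q_r(x,t)$ with bounded overlap. On each, the parabolic Sobolev inequality, applied to $v$ minus its mean, gives
$$\|\nabla v\|_{L^4(Q)}\le C\big(\|\partial_tv\|_{L^2(Q)}+\|\nabla^2v\|_{L^2(Q)}+r^{-1}\|\nabla v\|_{L^2(Q)}\big).$$
Using (6.3), Hölder's inequality and summation of squares, we find
$$\big\|(|q|+|\nabla\varphi|)\nabla v\big\|_{L^2(\Omega\times I)}\le C\varepsilon\|v\|_{\mathbb E(I)}.$$
Hence the operator in (6.2) differs from the frozen one by an operator of norm at most $C\varepsilon$ from $\mathbb E(I)$ to $L^2(\Omega\times I)$. For small $\varepsilon$, the contraction principle finishes the proof. ∎

For $t\le\min(T,1)$, put $t_i=2^{-i}t$ and $I_i=[t_{i+1},t_i]$. Define
$$[v]_t^2=\sum_{i\ge0}t_i\|v\|_{\mathbb E(I_i)}^2,\qquad \|v\|_{p,t}=\|v\|_{L^p(\Omega\times(0,t))}.$$

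**Lemma 6.2.**

*(a) For every $s>0$, $u\in\mathbb E([s,T])$, and $u$ solves the forward problem (6.2) with $f=\mathcal K+h$. Moreover,*
$$[u]_t\le C(\|\nabla u\|_{2,t}+\sqrt t).$$

*(b) For $f\in L^2(\Omega\times(0,t))$, the backward problem with $z(t)=0$ has a solution belonging to $\mathbb E([s,t])$ for every $s>0$, and*
$$\|z\|_{L^\infty(0,t;L^2)}+\|z\|_{4,t}+[z]_t\le C\sqrt t\,\|f\|_{2,t}.$$

*Proof.* (a) Take $I=[t',t'']$ as in Lemma 6.1, with $u(t')\in V$. Let $v$ be the forward solution with initial value $u(t')$ and right side $\mathcal K+h$.

By density, (1.3) holds for test functions in $\mathbb E(I)$. By (6.1), $v$ satisfies the same linear identity. Test the difference with the backward solution having right side $u-v$ and final value zero. This gives $\|u-v\|_{L^2(\Omega\times I)}=0$. Almost every $t'$ is admissible, so the regularity assertion follows.

Divide $I_i$ into a fixed number of equal pieces of length at most $c_*t_i/8$. For each piece, consider the preceding interval of the same length. Choose a time in it at which $\|\nabla u\|_2^2$ is at most its average over that interval, and apply Lemma 6.1 from that time. Summing over the pieces and over $i$ gives
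$$[u]_t^2\le C\big(\|\nabla u\|_{2,t}^2+t\|\mathcal K+h\|_{2,t}^2\big).$$

(b) Construct $z$ by repeated use of Lemma 6.1. By (6.1),
$$-\frac12\frac d{dt}\int\rho|z|^2+\int2\nu|Dz|^2=\int f\cdot z.$$
This bounds $\|z\|_{L^\infty L^2}$, $\|\nabla z\|_{2,t}$ and $\|z\|_{4,t}$ by $C\sqrt t\|f\|_{2,t}$. The bound on $[z]_t$ follows as in (a), restarting from the following interval, or from the final time $t$. ∎

## 7. Proof of Theorem 1

Let $(u_1,\varphi_1)$ and $(u_2,\varphi_2)$ have the same data. Put $v=u_1-u_2$ and $\phi=\varphi_1-\varphi_2$. For $T_0\le\min(T,1)$ define
$$W=\sup_{0<t\le T_0}t^{-1/2}\|v\|_{2,t}.$$
This is finite because $v\in L^\infty L^2$. We show that $W=0$ for small $T_0$. The constants below are independent of $T_0$.

**Step 1: the concentrations.** The function $\phi$ has mean zero. Let $\xi=\nabla(-\Delta_N)^{-1}\phi$, where $\Delta_N$ is the Neumann Laplacian. Then
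$$\operatorname{div}\xi=-\phi,\qquad \xi\cdot n=0,\qquad \|\xi\|_{H^1}\le C\|\phi\|_2.$$
With $\mathbb P$ the Leray projection,
$$\partial_t\xi=Y-\mathbb PY,\qquad Y=u_1\phi+v\varphi_2-(j_1-j_2)\in L^2L^2.\tag{7.1}$$

Test (7.1) with $\xi$. Use $\partial_s\beta\ge c$, $\|G_1-G_2\|_2\le C\|\phi\|_2$ and $\|\xi\|_4^2\le C\|\xi\|_2\|\phi\|_2$. This gives
$$\frac d{dt}\|\xi\|_2^2+c\|\phi\|_2^2\le C(1+\|u_1\|_4^4)\|\xi\|_2^2+2\|v\|_2\|\xi\|_2.$$
By Gronwall's lemma, for $t\le T_0$,
$$\|\xi\|_{L^\infty(0,t;L^2)}+\|\phi\|_{2,t}+\|\xi\|_{4,t}\le C\int_0^t\|v\|_2\le CtW.\tag{7.2}$$

**Step 2: the mass fluxes.** Fix $t\le T_0$, with $t_i$ and $I_i$ as in Section 6. By (7.1),
$$q_1-q_2=\hat\rho\,\partial_t\xi+\mathcal R,\qquad\mathcal R=\bar\rho v+\hat\rho\,\mathbb P(u_1\phi+v\varphi_2-G_1+G_2).$$
The gradient of $\beta(x,\varphi_1)-\beta(x,\varphi_2)$ does not appear in $\mathcal R$, because $\mathbb P$ annihilates it.

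Agmon's inequality and Lemma 6.2 give
$$\|u_1\|_{L^2(I_i;L^\infty)}^2\le Ct_i^{1/2}\|u_1\|_{\mathbb E(I_i)}\le C.$$
So (7.2), applied at time $t_i$, implies
$$\|\mathcal R\|_{L^1(I_i;L^2)}\le Ct_iW.\tag{7.3}$$

**Step 3: duality.** Let $z$ be the backward solution of Lemma 6.2(b), with the coefficients of the first solution and with $f=v$. Subtract the two momentum equations and use (6.1). For $0<s<t$,
$$
\begin{aligned}
\int_s^t\|v\|_2^2={}&\int(\rho_1v\cdot z)(s)-\hat\rho\int_s^t\!\!\int(\phi\,\partial_tu_2+\partial_t\xi\cdot\nabla u_2)\cdot z-\int_s^t\!\!\int(\mathcal R\cdot\nabla u_2)\cdot z\\
&-\int_s^t\!\!\int2\big(\nu(\varphi_1)-\nu(\varphi_2)\big)Du_2:Dz+\int_s^t\!\!\int(\mathcal K_1-\mathcal K_2)\cdot z.
\end{aligned}\tag{7.4}
$$
The term containing $\partial_t\xi$ is handled by the identity
$$
\begin{aligned}
\int_s^t\!\!\int(\phi\,\partial_tu_2+\partial_t\xi\cdot\nabla u_2)\cdot z={}&-\int\big((\xi\cdot\nabla u_2)\cdot z\big)(s)\\
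&+\int_s^t\!\!\int\partial_tu_2\cdot(\xi\cdot\nabla z)-\partial_tz\cdot(\xi\cdot\nabla u_2).
\end{aligned}\tag{7.5}
$$
To prove it, suppose first that $u_2$ is smooth in time. Integrate the first term by parts in space, using $\phi=-\operatorname{div}\xi$, and the second by parts in time. The two terms containing $\nabla\partial_tu_2$ cancel. Both sides are continuous in $u_2\in\mathbb E([s,t])$, so (7.5) holds in general.

**Step 4: estimates.** We use the two-dimensional Jacobian estimate
$$\Big|\int(\mathcal R\cdot\nabla u)\cdot z\Big|\le C\|\mathcal R\|_2\|\nabla u\|_2\|\nabla z\|_2\qquad(\mathcal R\in L^2_\sigma,\ u,z\in H^1_0).\tag{7.6}$$
To obtain it, extend all fields by zero and write $\mathcal R=\nabla^\perp\psi$. Up to sign, the integral is $\sum_k\int\psi\det(\nabla u^k,\nabla z^k)$. The Jacobians lie in the Hardy space, with norm at most $C\|\nabla u\|_2\|\nabla z\|_2$ [CLMS], and $\|\psi\|_{BMO}\le C\|\mathcal R\|_2$.

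By (7.6) and Hölder's inequality, the contribution of $I_i$ to the $\mathcal R$ term, the viscosity term and the last integral in (7.5) is at most
$$C\Big(\|\mathcal R\|_{L^1(I_i;L^2)}+\|\phi\|_{2,t_i}+\|\xi\|_{4,t_i}\Big)\|u_2\|_{\mathbb E(I_i)}\|z\|_{\mathbb E(I_i)}.$$
By (7.2) and (7.3), the bracket is at most $Ct_iW$. By Cauchy–Schwarz, the sum over $i$ is at most $CW[u_2]_t[z]_t$.

The last term of (7.4) is at most
$$C\|\phi\|_{2,t}\|z\|_{2,t}\le CWt^2\|v\|_{2,t}.$$

It remains to treat the two terms at time $s$. The one in (7.4) tends to zero as $s\downarrow0$, since $v(s)\to0$ in $L^2$. For the one in (7.5), the average of its absolute value over $s\in I_i$ is at most
$$CW\,t_i^{1/2}\|u_2\|_{\mathbb E(I_i)}\|z\|_{4,t}.$$
This tends to zero as $i\to\infty$, because $[u_2]_t<\infty$. So both terms vanish along a sequence $s\downarrow0$.

Passing to the limit in (7.4) and using Lemma 6.2, we obtain
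$$\|v\|_{2,t}^2\le CW\big(\|\nabla u_2\|_{2,t}+\sqrt t\big)\sqrt t\,\|v\|_{2,t}.$$
Taking the supremum over $t\le T_0$ gives
$$W\le C\big(\|\nabla u_2\|_{2,T_0}+\sqrt{T_0}\big)W.$$
For small $T_0$ this forces $W=0$. Then $\phi=0$ on $[0,T_0]$ by (7.2).

**Step 5: continuation.** By Lemma 6.2(a), both solutions are continuous in time with values in $L^2\times L^2$. So the maximal interval $[0,t_*]$ on which they agree is closed. If $t_*<T$, both are weak solutions starting from the same data at $t_*$, and the argument above extends the interval. Hence $t_*=T$. ∎
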